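\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bc}{\mathcal{B}^{\mathrm c}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
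\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\y}{\mathrm{y}}
\newcommand{\Zg}{\mathbf{Zg}}
\newcommand{\InjInd}{\mathbf{Inj}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\K}[2]{\mathrm{K}^{#1}(\mathrm{Inj}\,#2)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Cogen}{Cogen}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ann}{Ann}

\title{Torsion pairs and t-structures via the Ziegler spectrum of an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angeleri H\"ugel, Laking and Sentieri parametrised the torsion pairs over an artinian ring by maximal rigid sets of 2-term complexes in the Ziegler spectrum. We extend their bijection to arbitrary rings and to cosilting complexes of arbitrary length. We also parametrise all torsion pairs of finite type in a locally coherent Grothendieck category, including those not covered by a recent theorem of Schlegel. Over a coherent ring, the sets that are Ziegler closed correspond precisely to the intermediate t-structures in the bounded derived category. For a finite-dimensional algebra this parametrises all bounded t-structures. The main tool is that an extension-closed definable subcategory of a compactly generated triangulated category always has enough indecomposable Ext-injective objects.
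\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two central results of silting theory describe a decomposition of a category by a set of indecomposable objects without extensions. For a finite-dimensional algebra $A$, support $\tau$-tilting pairs parametrise the functorially finite torsion pairs in $\fmod(A)$ \cite{AIR}, and compact silting complexes parametrise the bounded t-structures in $\Db(\fmod(A))$ whose heart is a length category \cite{KY}. To reach the remaining torsion pairs and t-structures one has to allow infinite-dimensional objects.

For torsion pairs this was done by Angeleri H\"ugel, Laking and Sentieri \cite[Theorem~A and Theorem~3.8]{ALS}. Over a left artinian ring they match the torsion pairs of finite type with the maximal rigid sets of indecomposable pure-injective 2-term complexes of injectives, and with certain pairs of sets of modules. Their bijection underlies the mutation theory of \cite{ALS2}. Schlegel \cite[Theorem~C]{Sch} has since obtained a parametrisation for torsion pairs in any essentially small abelian category. In other words, he treats those torsion pairs in a locally coherent Grothendieck category $\G$ which are direct limit closures of torsion pairs in $\fp\G$.

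Both proofs obtain their indecomposable objects from local coherence: of the tilted heart in \cite{ALS}, and of the torsion-free class in \cite{Sch}. This leaves out non-coherent rings, and it misses torsion pairs of finite type already over valuation domains (Example~\ref{ex:val}). Moreover, neither result applies to complexes with more than two terms. In this paper we remove these restrictions.

Let $\G$ be a module category or a locally coherent Grothendieck category. We write $\Zg(\G)$ and $\InjInd(\G)$ for the sets of indecomposable pure-injective and indecomposable injective objects.

{\bf Definition} (cf.~Definition~\ref{def:pair}) For $\Z\subseteq\Zg(\G)$ and $\I\subseteq\InjInd(\G)$, put
\[\C(\Z,\I)=\{M\in\G\mid \Hom(M,\I)=0\text{ and }\Ext^1(M',\Z)=0\text{ for all }M'\subseteq M\}.\]
We call $(\Z,\I)$ a \emph{cosilting pair} if it is maximal among the pairs that are
\begin{itemize}
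\item \emph{rigid}: $\Z\subseteq\C(\Z,\I)$, and
\item \emph{admissible}: $\C(\Z,\I)$ is closed under products.
\end{itemize}

Over a left artinian ring every pair is admissible, and we recover the cosilting pairs of \cite{ALS}. Already over $\mathbb Z$, admissibility cannot be omitted (Example~\ref{ex:Z}).

{\bf Theorem A} (Theorem~\ref{thm:pairs})
Let $\G=\Mod(R)$ for an arbitrary ring $R$, or let $\G$ be a locally coherent Grothendieck category. There is a bijection between
\begin{enumerate}
\item[(a)] torsion pairs $(\T,\F)$ in $\G$ with $\F$ closed under direct limits,
\item[(b)] cosilting pairs $(\Z,\I)$ in $\G$.
\end{enumerate}
\[\begin{array}{c|rcl}
\text{Bijection}&&\text{Assignment}&\\ \hline
(a)\to(b)&(\T,\F)&\mapsto&(\F\cap\F^{\perp_1}\cap\Zg(\G),\ \F^{\perp_0}\cap\InjInd(\G))\\
(b)\to(a)&(\Z,\I)&\mapsto&({}^{\perp_0}\Z,\ \Cogen(\Z))
\end{array}\]

\medskip

We deduce this from a statement about complexes of any length. Let $\Zg^{[0,n]}(\D(R))$ be the set of indecomposable pure-injective objects of $\D(R)$ that are complexes of injectives in degrees $0,\dots,n$. A subset $\N$ is \emph{rigid} if $\Hom(M,N[i])=0$ for all $M,N\in\N$ and $i>0$. It is \emph{admissible} if $\D^{\ge0}\cap{}^{\perp_{>0}}\N$ is closed under products. The maximal elements among the admissible rigid subsets are called \emph{cosilting sets}.

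{\bf Theorem B} (Theorem~\ref{thm:sets} and Corollary~\ref{cor:complexes})
Let $R$ be any ring and $n\ge0$. The assignments $\sigma\mapsto\Prod(\sigma)\cap\Zg(\D(R))$ and $\N\mapsto\prod_{N\in\N}N$ are mutually inverse bijections between
\begin{enumerate}
\item[(a)] equivalence classes of cosilting complexes in $\K{[0,n]}{R}$,
\item[(b)] cosilting sets in $\Zg^{[0,n]}(\D(R))$.
\end{enumerate}
In particular, every cosilting complex, and hence every $n$-cotilting module, is equivalent to a product of indecomposable pure-injective objects.

\medskip

The sets occurring in \cite{ALS} and \cite{Sch} are always closed in the Ziegler topology. Cosilting sets need not be, and our third result identifies the closed ones. Their description (c) below does not involve admissibility or maximality. We call $\N$ \emph{cogenerating} if every non-zero object of $\D(R)$ has a non-zero morphism to a shift of an object of $\N$.

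{\bf Theorem C} (Theorem~\ref{thm:closed} and Corollary~\ref{cor:artin})
Let $R$ be a left coherent ring. The following are equivalent for $\N\subseteq\Zg^{[0,n]}(\D(R))$.
\begin{enumerate}
\item[(a)] There is a t-structure $(\X,\Y)$ in $\Db(\fmod(R))$ with $\D^{\ge n}\cap\Db(\fmod(R))\subseteq\Y\subseteq\D^{\ge0}$ whose heart $\mathcal H$ satisfies
$\N=\{N\in\Zg(\D(R))\mid\Hom(\mathcal H,N[i])=0\text{ for all }i\ne0\}$.
\item[(b)] $\N$ is a closed cosilting set.
\item[(c)] $\N$ is closed, rigid and cogenerating.
\end{enumerate}
The t-structure in (a) is determined by $\N$. If $R$ is left artinian, then up to shift all bounded t-structures in $\Db(\fmod(R))$ occur for some $n$.

\medskip

That (a) implies closedness was shown in \cite[Proposition~3.2]{ALS} for $n=1$ and $R$ noetherian. It is closely related to the lifting of t-structures by Marks and Zvonareva \cite{MZ}. In the other direction, Laking \cite{Lak} proved that the heart of an elementary cogenerator is locally coherent. What we add here is that the t-structure restricts to $\Db(\fmod(R))$ and is determined by its restriction, together with the criterion (c).

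All three theorems rest on the following existence result.

{\bf Theorem D} (Theorem~\ref{thm:enough})
Let $\V$ be an extension-closed definable subcategory of a compactly generated triangulated category. For every $X\in\V$ there is a triangle $X\to P\to X'\to X[1]$ where $X'\in\V$ and $P$ is a product of indecomposable pure-injective objects of $\V\cap\V^{\perp_1}$.

\medskip

For definable coaisles, Saor\'in and \v S\v tov\'i\v cek \cite{SS} construct such triangles with $P$ pure-injective. The point of Theorem~D is that $P$ can be built from indecomposables. For compactly generated t-structures this can be deduced from the fact that the heart is locally finitely presented \cite{SS}, and there is an analogue for locally coherent exact categories in \cite{SchEx}. Our proof needs no such hypothesis. It combines idempotent ideals of morphisms between compact objects, as used in \cite{Kr05,SS}, with Ziegler's construction of indecomposables from maximal types \cite{Zie}. The way the two are combined is modelled on the proof that a continuous lattice has enough meet-irreducible elements \cite{G+}.

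Section~2 fixes notation, and Section~3 proves Theorem~D. Theorems~B, A and~C are proved in Sections~4, 5 and~6, respectively. The appendix states the facts on functor categories that we quote.

\section{Preliminaries}

\subsection{Notation}
Subcategories are full and closed under isomorphisms. For a ring $R$, the categories of all and of finitely presented left modules are $\Mod(R)$ and $\fmod(R)$, and $\D(R)$ is the derived category of $\Mod(R)$. In the derived category of a Grothendieck category $\G$, the symbols $\D^{\ge n}$ and $\D^{<n}$ refer to the standard t-structure. The objects isomorphic to complexes of injectives in degrees $a,\dots,b$ form the subcategory $\K{[a,b]}{\G}$, and $\K{\mathrm b}{\G}$ is the union of these subcategories.

For a class $\X$, we write $\Prod(\X)$ for the summands and $\Cogen(\X)$ for the subobjects of products of objects in $\X$. For $I\subseteq\mathbb Z$, the class $\X^{\perp_I}$ consists of the objects $Y$ with $\Hom(\X,Y[i])=0$ for all $i\in I$, and ${}^{\perp_I}\X$ of those with $\Hom(Y,\X[i])=0$ for all $i\in I$. In an abelian category we use $\Ext^i$ instead.

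\subsection{Torsion pairs and t-structures}
The torsion-free classes in a Grothendieck category are the classes closed under subobjects, extensions and products. A torsion pair $(\T,\F)$ is of \textbf{finite type} if $\F$ is also closed under direct limits.

A \textbf{t-structure} in a triangulated category is a pair $(\X,\Y)$ with $\Hom(\X,\Y)=0$, $\X[1]\subseteq\X$ and $\Y[-1]\subseteq\Y$ such that each object $Z$ lies in a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. Its \textbf{heart} is $\Y\cap\X[-1]$. A subcategory is \textbf{cosuspended} if it is closed under extensions and under $[-1]$.

\subsection{Purity}
Throughout, $\B$ is a compactly generated triangulated category and $\Bc$ is a skeleton of its compact objects. We consider the category $\A=\Mod(\Bc)$ of contravariant additive functors $\Bc\to\Ab$ and the functor
\[\y\colon\B\to\A,\qquad \y X=\Hom(-,X)|_{\Bc}.\]
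An object $N$ is \textbf{pure-injective} if every $h\colon N\to X$ with $\y h$ a monomorphism is a split monomorphism.

For a class $\X\subseteq\B$, let $\J_\X$ be the ideal of morphisms $f$ in $\Bc$ such that $\Hom(f,X)$ is the zero map for all $X\in\X$. Put
\[\Def(\X)=\{Y\in\B\mid\Hom(f,Y)=0\text{ for all }f\in\J_\X\}.\]
We call $\X$ \textbf{definable} if $\X=\Def(\X)$, that is, if $\X$ is defined by the vanishing of $\Hom(f,-)$ for some set of morphisms $f$ in $\Bc$. Definable subcategories are closed under products, coproducts and summands.

The \textbf{Ziegler spectrum} $\Zg(\B)$ is the set of isomorphism classes of indecomposable pure-injective objects. Its closed subsets are the sets $\V\cap\Zg(\B)$ with $\V$ definable \cite{Kr02}. A closed set $\N$ thus satisfies $\N=\Prod(\N)\cap\Zg(\B)=\Def(\N)\cap\Zg(\B)$.

\subsection{Cosilting complexes}
A complex $\sigma\in\K{\mathrm b}{R}$ is \textbf{cosilting} if $\Prod(\sigma)\subseteq{}^{\perp_{>0}}\sigma$ and $\Prod(\sigma)$ generates $\K{\mathrm b}{R}$ as a thick subcategory. Two cosilting complexes $\sigma,\sigma'$ are \textbf{equivalent} if $\Prod(\sigma)=\Prod(\sigma')$.

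\begin{theorem}[{\cite[Proposition~3.10, Theorem~3.14]{MV}, \cite[Lemma~4.8]{AMV}}]\label{thm:MV}
Let $R$ be a ring. If $\sigma$ is a cosilting complex and $\V={}^{\perp_{>0}}\sigma$, then $({}^{\perp_{\le0}}\sigma,\V)$ is a t-structure and $\Prod(\sigma)=\V\cap\V^{\perp_1}$. The map $\sigma\mapsto\V$ is a bijection from equivalence classes of cosilting complexes to definable cosuspended subcategories with $\D^{\ge b}\subseteq\V\subseteq\D^{\ge a}$ for some $a\le b$.
\end{theorem}

\begin{lemma}\label{lem:width}
In the derived category of a Grothendieck category $\G$ we have $\K{[0,n]}{\G}=\D^{\ge0}\cap(\D^{\ge n})^{\perp_1}$.
\end{lemma}
\begin{proof}
Morphisms into bounded below complexes of injectives are homotopy classes of cochain maps, which gives the inclusion $\subseteq$. Represent an object of the right-hand side by a complex $E$ of injectives in non-negative degrees, with cocycles $Z^j$. For $j>n$ we have $\Hom(Z^j[-j],E)=0$, so $E^{j-1}\to Z^j$ is a split epimorphism. Hence $E$ is exact in degrees $>n$ and $Z^n$ is injective.
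\end{proof}

\section{Ext-injective objects in definable subcategories}

The aim of this section is Theorem~D. We first show that an extension-closed definable subcategory is the common kernel of a set of exact functors on $\A$ that preserve direct limits. We then use these functors to produce indecomposable objects.

\begin{lemma}\label{lem:approx}
Let $\V\subseteq\B$ be definable and $X\in\B$. There is a morphism $e_X\colon X\to V_X$ with $V_X\in\V$ and the following property: every $x\colon C\to X$ with $C\in\Bc$ and $e_Xx=0$ has the form $x=x'f$ with $f\in\J_\V$.
\end{lemma}
\begin{proof}
Let $T$ be the torsion subobject of $\y X$ for the torsion pair $(\T_\V,\F_\V)$ of Theorem~\ref{thm:app2}. The injective envelope of $\y X/T$ lies in $\F_\V$, so it is $\y V_X$ for a pure-injective $V_X\in\V$. By Theorem~\ref{thm:app1} there is $e_X\colon X\to V_X$ with $\Ker(\y e_X)=T$.

If $e_Xx=0$, then $x\in T(C)$. Now $T$ is a direct limit of objects $\Img(\y g)$ with $g\colon C_1\to C_2$ in $\J_\V$. Hence, for one such $g$, we have $x=x_1h$ where $h\colon C\to C_1$ and $\y x_1$ factors through $\y C_1\to\Img(\y g)$. Then $x_1$ vanishes on the cocone of $g$, so $x_1=x'g$. Take $f=gh$.
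\end{proof}

For coaisles the next lemma is part of \cite[Theorem~1.4]{SS}, and for triangulated subcategories it goes back to \cite{Kr05}.

\begin{lemma}\label{lem:idem}
Let $\V\subseteq\B$ be definable and closed under extensions. Every morphism in $\J_\V$ is a composite of two morphisms in $\J_\V$.
\end{lemma}
\begin{proof}
Let $f\colon C\to C'$ be in $\J_\V$. Form triangles
\[F\xrightarrow{u}C'\xrightarrow{e_{C'}}V_{C'}\to F[1]\qquad\text{and}\qquad F'\xrightarrow{u'}F\xrightarrow{e_F}V_F\to F'[1].\]
By the octahedral axiom the cone of $uu'$ is an extension of $V_{C'}$ and $V_F$, so it lies in $\V$. The morphism from $C'$ to this cone therefore vanishes on $f$, and $f=uu'h$ for some $h$. Since $e_Fu'h=0$, Lemma~\ref{lem:approx} gives $u'h=xf_2$ with $f_2\colon C\to C''$ in $\J_\V$. The morphism $f_1=ux\colon C''\to C'$ satisfies $e_{C'}f_1=0$, so it lies in $\J_\V$ by the same lemma. Finally, $f=f_1f_2$.
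\end{proof}

\begin{definition}
A \textbf{test functor} is an exact functor $\Phi\colon\A\to\Ab$ that preserves direct limits. For objects and morphisms of $\B$ we abbreviate $\Phi(\y-)$ to $\Phi(-)$. In this way $\Phi$ takes triangles to long exact sequences.
\end{definition}

\begin{proposition}\label{prop:test}
Let $\V\subseteq\B$ be definable and closed under extensions. There is a set $\Omega$ of test functors with $\V=\{X\in\B\mid\Phi(X)=0\text{ for all }\Phi\in\Omega\}$.
\end{proposition}
\begin{proof}
Each sequence $\cdots\to C_2\xrightarrow{f_2}C_1\xrightarrow{f_1}C_0$ of morphisms in $\J_\V$ defines a test functor $\Phi(M)=\varinjlim_kM(C_k)$, which vanishes on $\V$. Let $\Omega$ be the set of these functors.

If $X\notin\V$, there are $g_0\colon C\to C_0$ in $\J_\V$ and $x\colon C_0\to X$ with $xg_0\ne0$. By Lemma~\ref{lem:idem} we can write recursively $g_{k-1}=f_kg_k$ with $g_k\colon C\to C_k$ and $f_k\colon C_k\to C_{k-1}$ in $\J_\V$. Then $xf_1\cdots f_kg_k=xg_0\neq0$ for all $k$. Hence $x$ has non-zero image in $\varinjlim_k\Hom(C_k,X)$.
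\end{proof}

The following is Ziegler's maximal type argument \cite[\S4]{Zie}, formulated for test functors.

\begin{lemma}\label{lem:zorn}
Let $\V\subseteq\B$ be definable, $\Phi$ a test functor, $X\in\V$ and $0\ne\xi\in\Phi(X)$. There is a morphism $g\colon X\to N$ with $N\in\V\cap\Zg(\B)$ such that
\begin{enumerate}
\item $\Phi(g)(\xi)\ne0$;
\item every $h\colon N\to V$ with $V\in\V$ and $\Phi(hg)(\xi)\ne0$ is a split monomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the subobjects $K\subseteq\y X$ such that $\y X/K\in\F_\V$ and $\xi$ has non-zero image in $\Phi(\y X/K)$. The zero subobject is one of them. So is the union of any chain of them, since $\F_\V$ is closed under direct limits and $\Phi$ preserves direct limits. Choose a maximal one $K$, put $M=\y X/K$, and let $\bar\xi\in\Phi(M)$ be the image of $\xi$. As $\F_\V$ is closed under subobjects, maximality yields:

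$(*)$\quad every $a\colon M\to M'$ with $M'\in\F_\V$ and $\Phi(a)(\bar\xi)\ne0$ is a monomorphism.

The injective envelope of $M$ is $\y N$ for a pure-injective $N\in\V$, and $\y X\to M\to\y N$ equals $\y g$ for some $g\colon X\to N$. Exactness of $\Phi$ gives (1). For $h$ as in (2), the restriction of $\y h$ to the essential subobject $M$ is a monomorphism by $(*)$. So $\y h$ is a monomorphism and $h$ splits. Finally, if $N=N_1\oplus N_2$, then by (1) one of the two projections satisfies the hypothesis of (2), and the other summand is zero.
\end{proof}

\begin{theorem}\label{thm:enough}
Let $\V\subseteq\B$ be definable and closed under extensions, and put
\[\N_\V=\V\cap\V^{\perp_1}\cap\Zg(\B).\]
For every $X\in\V$ there is a triangle $X\to P\to X'\to X[1]$ where $X'\in\V$ and $P$ is a product of objects in $\N_\V$. In particular, $\V\cap\V^{\perp_1}=\Prod(\N_\V)$.
\end{theorem}
\begin{proof}
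Apply Proposition~\ref{prop:test} to $\V[-1]$ to obtain a set $\Omega$ of test functors with common kernel $\V[-1]$. For $\Phi\in\Omega$ and $0\neq\xi\in\Phi(X)$, apply Lemma~\ref{lem:zorn} to $\V$ to obtain $g=g_{\Phi,\xi}\colon X\to N=N_{\Phi,\xi}$.

We claim that $N\in\N_\V$. Let $V\in\V$ and complete any $w\colon V[-1]\to N$ to a triangle
\[V[-1]\xrightarrow{w}N\xrightarrow{h}V'\to V.\]
Then $V'\in\V$, and $\Phi(h)$ is injective because $\Phi(V[-1])=0$. By Lemma~\ref{lem:zorn} the morphism $h$ is a split monomorphism, so $w=0$. This proves the claim.

Let $p\colon X\to P=\prod_{\Phi,\xi}N_{\Phi,\xi}$ have components $g_{\Phi,\xi}$, and let $X'$ be its cone. For each $\Phi\in\Omega$ the map $\Phi(p)$ is injective by construction, and $\Phi(P[-1])=0$ since $P\in\V$. The exact sequence
\[\Phi(P[-1])\to\Phi(X'[-1])\to\Phi(X)\xrightarrow{\Phi(p)}\Phi(P)\]
shows that $\Phi(X'[-1])=0$ for all $\Phi\in\Omega$. Hence $X'\in\V$.

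If $X\in\V\cap\V^{\perp_1}$, the triangle splits and $X\in\Prod(\N_\V)$. The reverse inclusion is clear.
\end{proof}

\section{Rigid sets associated to cosilting complexes}

In this section we prove Theorem~B in a relative form, which will also serve for locally coherent categories. We fix a definable cosuspended subcategory $\W\subseteq\B$ and an integer $n\ge0$, and we put
\[\Zg^{[0,n]}(\B)=\W\cap(\W[-n])^{\perp_1}\cap\Zg(\B).\]
For $\B=\D(R)$ we always take $\W=\D^{\ge0}$. By Lemma~\ref{lem:width} this agrees with the notation of the introduction.

\begin{definition}
A subcategory $\V$ is \textbf{$n$-intermediate} if it is definable, cosuspended and $\W[-n]\subseteq\V\subseteq\W$. A subset $\N\subseteq\Zg^{[0,n]}(\B)$ is \textbf{rigid} if $\N\subseteq{}^{\perp_{>0}}\N$, and \textbf{admissible} if
\[\V_\N=\W\cap{}^{\perp_{>0}}\N\]
is closed under products. It is a \textbf{cosilting set} if it is maximal among the admissible rigid subsets of $\Zg^{[0,n]}(\B)$.
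\end{definition}

The role of admissibility comes from the following observation.

\begin{lemma}\label{lem:def}
Let $\X\subseteq\B$ be closed under products, and let $N$ be pure-injective with $\Hom(\X,N)=0$. Then $\Hom(\Def(\X),N)=0$.
\end{lemma}
\begin{proof}
Let $g\colon Y\to N$ with $Y\in\Def(\X)$, and let $x\colon C\to Y$ with $C\in\Bc$. For each $f\colon C'\to C$ in $\Bc$ outside $\J_\X$, choose a morphism from $C$ to an object of $\X$ that does not vanish on $f$. Together these give $c\colon C\to X$ with $X\in\X$ and $\Ker(\y c)=\J_\X(-,C)\subseteq\Ker(\y x)$. As $\y N$ is injective, $\y(gx)$ factors through $\y c$. But $\Hom(\y X,\y N)\cong\Hom(X,N)=0$, so $gx=0$. Thus $\y g=0$, and $g=0$ by Theorem~\ref{thm:app1}.
\end{proof}

\begin{theorem}\label{thm:sets}
The assignments $\V\mapsto\N_\V$ and $\N\mapsto\V_\N$ are mutually inverse bijections between the $n$-intermediate subcategories of $\B$ and the cosilting sets in $\Zg^{[0,n]}(\B)$. Moreover, if $\N$ is any admissible rigid set, then $\V_\N$ is $n$-intermediate and $\N$ is contained in the corresponding cosilting set.
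\end{theorem}
\begin{proof}
\emph{Step 1. If $\V$ is $n$-intermediate, then $\N_\V$ is admissible and rigid, and $\V_{\N_\V}=\V$.}

The inclusions $\W[-n]\subseteq\V\subseteq\W$ give $\N_\V\subseteq\Zg^{[0,n]}(\B)$. Since $\V[-1]\subseteq\V$, we have $\V\subseteq\V_{\N_\V}$, and so $\N_\V$ is rigid. Conversely, let $X\in\V_{\N_\V}$. Then $X[-n]\in\V$. Suppose that $X[-k]\in\V$ for some $k\ge1$. In the triangle $X[-k]\to P\to X'\to X[-k+1]$ of Theorem~\ref{thm:enough} the first morphism is zero. Thus $X[-k+1]$ is a summand of $X'$ and lies in $\V$. By descending induction $X\in\V$. Hence $\V_{\N_\V}=\V$, which is closed under products.

\emph{Step 2. If $\N$ is admissible and rigid, then $\V_\N$ is $n$-intermediate and $\N\subseteq\N_{\V_\N}$.}

The class $\V_\N$ is cosuspended and lies between $\W[-n]$ and $\W$. Lemma~\ref{lem:def}, applied to the objects $N[i]$ with $N\in\N$ and $i>0$, gives $\Def(\V_\N)\subseteq{}^{\perp_{>0}}\N$. Also $\Def(\V_\N)\subseteq\W$, so $\V_\N$ is definable. We have $\N\subseteq\V_\N$ by rigidity and $\N\subseteq\V_\N^{\perp_1}$ by definition.

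\emph{Step 3. If $\V,\V'$ are $n$-intermediate and $\N_\V\subseteq\N_{\V'}$, then $\V=\V'$.}

Step~1 gives $\V'\subseteq\V$. Let $X_0\in\V$. Repeated use of Theorem~\ref{thm:enough} yields triangles
\[X_{k+1}[-k-1]\to X_k[-k]\to P_k[-k]\to X_{k+1}[-k]\]
with $X_k\in\V$ and $P_k\in\Prod(\N_\V)\subseteq\V'$. Now $X_n[-n]\in\W[-n]\subseteq\V'$, and descending induction on $k$ shows that $X_0\in\V'$.

To conclude, let $\V$ be $n$-intermediate and let $\N\supseteq\N_\V$ be admissible and rigid. Step~2 gives $\N_\V\subseteq\N\subseteq\N_{\V_\N}$, and these are equalities by Step~3. So $\N_\V$ is a cosilting set. If $\N$ is a cosilting set, then $\N=\N_{\V_\N}$ by Steps~1 and~2 and maximality.
\end{proof}

\begin{corollary}\label{cor:complexes}
Let $R$ be a ring. The map $\sigma\mapsto\N_\sigma=\Prod(\sigma)\cap\Zg(\D(R))$ is a bijection from the equivalence classes of cosilting complexes in $\K{[0,n]}{R}$ to the cosilting sets in $\Zg^{[0,n]}(\D(R))$. Moreover, $\Prod(\sigma)=\Prod(\N_\sigma)$, so the inverse map is $\N\mapsto\prod_{N\in\N}N$.
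\end{corollary}
\begin{proof}
Let $\sigma$ be a cosilting complex and $\V={}^{\perp_{>0}}\sigma$. If $\V$ is $n$-intermediate, then $\sigma\in\V\cap\V^{\perp_1}\subseteq\K{[0,n]}{R}$ by Lemma~\ref{lem:width}. Conversely, if $\sigma\in\K{[0,n]}{R}$, then $\D^{\ge n}\subseteq\V$ and $\D^{<0}\subseteq{}^{\perp_{\le0}}\sigma$, and the latter inclusion gives $\V\subseteq\D^{\ge0}$. Since $\N_\sigma=\N_\V$, the result follows from Theorems~\ref{thm:MV}, \ref{thm:enough} and~\ref{thm:sets}.
\end{proof}

\begin{example}\label{ex:Z}
For $R=\mathbb Z$ and $n=1$, the set $\{\mathbb Z(p^\infty),\mathbb Q[-1]\}$ is rigid. The group $\mathbb Q$ is a summand of a product of copies of $\mathbb Z(p^\infty)$. A cosilting set containing our set would therefore contain both $\mathbb Q$ and $\mathbb Q[-1]$, contradicting rigidity. By Zorn's lemma there is thus a maximal rigid set that does not come from a cosilting complex. So \cite[Theorem~3.8]{ALS} does not extend verbatim to noetherian rings.
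\end{example}

\section{Cosilting pairs in abelian categories}

In this section $\G$ is either $\Mod(R)$ for a ring $R$ or a locally coherent Grothendieck category. We translate the case $n=1$ of Theorem~\ref{thm:sets} into a statement about $\G$. The passage from complexes to pairs follows \cite[\S4]{ALS}. We write $\mu_Z$ for the minimal injective copresentation of $Z\in\G$, placed in degrees $0$ and $1$.

\begin{definition}\label{def:pair}
For $\Z\subseteq\Zg(\G)$ and $\I\subseteq\InjInd(\G)$, let $\C(\Z,\I)$ consist of the objects $M$ such that $\Hom(M,\I)=0$ and $\Ext^1(M',\Z)=0$ for all subobjects $M'\subseteq M$. The pair $(\Z,\I)$ is \textbf{rigid} if $\Z\subseteq\C(\Z,\I)$, and \textbf{admissible} if $\C(\Z,\I)$ is closed under products. It is a \textbf{cosilting pair} if it is maximal among the admissible rigid pairs for componentwise inclusion.
\end{definition}

\begin{remark}
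Let $R$ be left artinian. By \cite[Remark~2.14]{ALS} our rigid pairs are those of \cite[Definition~4.2]{ALS}, and by \cite[Lemma~3.5]{ALS} every pair is admissible. So the two notions of cosilting pair coincide.
\end{remark}

\begin{theorem}\label{thm:pairs}
There is a bijection from the torsion pairs $(\T,\F)$ of finite type in $\G$ to the cosilting pairs in $\G$, given by
\[\Z_\F=\F\cap\F^{\perp_1}\cap\Zg(\G),\qquad\I_\F=\F^{\perp_0}\cap\InjInd(\G).\]
We have $\F=\Cogen(\Z_\F)=\C(\Z_\F,\I_\F)$ and $\T={}^{\perp_0}\Z_\F$.
\end{theorem}

For modules, the equality $\F=\Cogen(\Z_\F)$ can also be obtained from the critical modules of \cite{AHL}. It is the equality $\F=\C(\Z_\F,\I_\F)$, and with it maximality, for which we need Theorem~\ref{thm:enough}. We prepare the proof with two lemmas.

\begin{lemma}\label{lem:embed}
There are a compactly generated triangulated category $\B$ and a fully faithful triangle functor $\D^+(\G)\to\B$ that identifies $\D^{\ge0}(\G)$ with a definable cosuspended subcategory $\W$, such that the following hold.
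\begin{enumerate}
\item The functor $\mathrm H^0\colon\W\to\G$ preserves products, coproducts and pure-injective objects.
\item For each morphism $f$ in $\fp\G$ there is a morphism $\tilde f$ in $\Bc$ with $\Hom(\tilde f,X)\cong\Hom(f,\mathrm H^0X)$ for all $X\in\W$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\B$ and in $\G$, an object $N$ is pure-injective if and only if all summation maps $N^{(I)}\to N$ extend to $N^I$; see Theorem~\ref{thm:app1} and \cite[\S3.5]{CB}. So the last claim in (1) follows from the first two. For $\G=\Mod(R)$ take $\B=\D(R)$, and let $\tilde f$ be a lift of $f$ to finite projective presentations in degrees $-1,0$.

Now let $\G$ be locally coherent. We use Auslander's formula in the following form \cite[\S2]{Kr15}. The restricted Yoneda functor $s\colon\G\to\Mod(\fp\G)$ is fully faithful, preserves products and coproducts, and has an exact left adjoint $\ell$. The kernel of $\ell$ is $\varinjlim\E$, where $\E$ consists of the cokernels of $sB\to sC$ for short exact sequences $0\to A\to B\to C\to0$ in $\fp\G$.

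Let $\B$ be the derived category of $\Mod(\fp\G)$. It is compactly generated by the representable functors. The objects of $\E$ are compact, as they have projective resolutions $0\to sA\to sB\to sC$. Hence $\W=\D^{\ge0}\cap\E^{\perp_{\mathbb Z}}$ is definable and cosuspended. Since $s$ preserves injectives, $\mathbf Rs\colon\D^+(\G)\to\B$ is fully faithful, and by adjunction it maps $\D^{\ge0}(\G)$ into $\W$.

For $X\in\W$, the cone $Y$ of the unit $X\to\mathbf Rs(\ell X)$ is bounded below, lies in $\E^{\perp_{\mathbb Z}}$, and has cohomology in $\varinjlim\E$. A lowest non-zero cohomology of $Y$ would receive no non-zero morphism from $\E$, which is impossible. So $Y=0$, and $\W$ is the essential image of $\D^{\ge0}(\G)$. Finally, $\mathrm H^0\circ\mathbf Rs\cong s\circ\mathrm H^0$ on $\D^{\ge0}(\G)$. This gives (1), and it gives (2) with $\tilde f=sf$.
\end{proof}

The second lemma is known for modules, see \cite[Remark~2.14]{ALS}.

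\begin{lemma}\label{lem:mu}
For $M,Z\in\G$ we have $\Hom(M,\mu_Z[1])=0$ if and only if $\Ext^1(M',Z)=0$ for all $M'\subseteq M$.
\end{lemma}
\begin{proof}
Write $\mu=\mu_Z\colon E^0\to E^1$, and let $L$ be its image, which is essential in $E^1$. The first condition says that $\Hom(M,\mu)$ is surjective. It passes to each $M'\subseteq M$ because $E^1$ is injective. Then every morphism $M'\to L$ lifts to $E^0$, that is, $\Ext^1(M',Z)=0$.

Conversely, let $a\colon M\to E^1$ and put $M'=a^{-1}(L)$. The morphism $M'\to L$ lifts to $E^0$, and the lift extends to $b\colon M\to E^0$. Then $c=a-\mu b$ satisfies $c^{-1}(L)=M'\subseteq\Ker c$. So $\Img c\cap L=0$ and $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $(\T,\F)$ be of finite type with torsion radical $t$. Take $\B$ and $\W$ as in Lemma~\ref{lem:embed}, and put $\V=\{X\in\W\mid\mathrm H^0X\in\F\}$. This class is cosuspended and contains $\W[-1]$.

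To see that $\V$ is definable, let $\Sigma$ be the set of morphisms $f\colon A\to B$ in a skeleton of $\fp\G$ with image in $tB$. If $M\in\F$, then $\Hom(f,M)=0$ for all $f\in\Sigma$. Conversely, suppose this condition holds and write $M=\varinjlim B_i$ with $B_i\in\fp\G$. Each $B_i\to M$ vanishes on $tB_i$, so $M\cong\varinjlim B_i/tB_i\in\F$. By Lemma~\ref{lem:embed}(2), the class $\V$ is definable, hence $1$-intermediate.

Let $N\in\N_\V$. By Lemma~\ref{lem:width} it is a complex of injectives in degrees $0$ and $1$, so $N\cong\mu_Z\oplus I[-1]$ with $Z=\mathrm H^0N$ and $I$ injective. Since $N$ is indecomposable, there are two cases. If $N\cong\mu_Z$, then $Z$ is indecomposable, and $Z\in\Z_\F$ by Lemmas~\ref{lem:embed}(1) and~\ref{lem:mu}. If $N\cong I[-1]$, then $I\in\I_\F$. Lemma~\ref{lem:mu} and Theorem~\ref{thm:sets} now give
\[\F\subseteq\C(\Z_\F,\I_\F)\subseteq\G\cap\V_{\N_\V}=\G\cap\V=\F.\]
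In particular, $(\Z_\F,\I_\F)$ is admissible and rigid. Applying $\mathrm H^0$ to the triangle of Theorem~\ref{thm:enough}, we see that each $M\in\F$ embeds in a product of objects of $\Z_\F$. So $\F=\Cogen(\Z_\F)$ and $\T={}^{\perp_0}\Z_\F$, and our assignment is injective.

Next, let $(\Z,\I)$ be any admissible rigid pair. The class $\C=\C(\Z,\I)$ is closed under subobjects, extensions and products, and hence under coproducts. We show that it is closed under direct limits. Let $M=\varinjlim M_i$ with $M_i\in\C$. Clearly $\Hom(M,\I)=0$. Pulling back the pure epimorphism $\bigoplus M_i\to M$ along a subobject $M'\subseteq M$ gives a pure-exact sequence $0\to K\to L\to M'\to0$ with $L\in\C$. For $Z\in\Z$, the map $\Hom(L,Z)\to\Hom(K,Z)$ is surjective and $\Ext^1(L,Z)=0$. Hence $\Ext^1(M',Z)=0$. Thus $\C$ is the torsion-free class of a torsion pair of finite type, and by rigidity
\[(\Z,\I)\subseteq(\Z_\C,\I_\C).\]
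If $(\Z,\I)$ is a cosilting pair, this is an equality. So every cosilting pair is in the image of our assignment.

It remains to show that $(\Z_\F,\I_\F)$ is maximal. Suppose it is contained in the admissible rigid pair $(\Z,\I)$. Then
\[\C\subseteq\C(\Z_\F,\I_\F)=\F=\Cogen(\Z_\F)\subseteq\C.\]
Hence $\C=\F$, and $(\Z,\I)\subseteq(\Z_\F,\I_\F)$.
\end{proof}

The first example below is a well-known torsion pair that is not covered by \cite{ALS,Sch}. The second shows that admissibility cannot be replaced by asking for rigidity of products.

\begin{example}\label{ex:val}
Let $R$ be a valuation domain with maximal ideal $\mathfrak m=\mathfrak m^2\ne0$. The ring $R$ is coherent, and $\F=\Mod(R/\mathfrak m)$ is the torsion-free class of a torsion pair of finite type. Its cosilting pair is $(\{R/\mathfrak m\},\I)$, where $\I$ consists of all indecomposable injectives except the envelope of $R/\mathfrak m$. The torsion class $\{M\mid\mathfrak mM=M\}$ contains $\mathfrak m$ but no non-zero finitely generated module. So this torsion pair does not come from one in $\fmod(R)$.
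\end{example}

\begin{example}
Let $k$ be a field, $O=k[[x]]$, $K=k((x))$ and
\[R=\{(a,(b_i))\in O\times k^{\mathbb N}\mid b_i=a(0)\text{ for almost all }i\}.\]
Let $e_i\in R$ be the idempotent of the $i$th factor $k$, and put $S_i=Re_i$. The ring $O=R/\bigoplus Re_i$ is flat over $R$, and an indecomposable $R$-module is either some $S_i$ or an $O$-module. Hence the indecomposable injectives are the $S_i$, $K$ and $K/O$. Put $\Z=\{S_i\mid i\in\mathbb N\}$ and $\I=\{K\}$. The element $(x,0)$ annihilates $\Cogen(\Z)$ and acts invertibly on $K$, so
\[\Cogen(\Z)\subseteq\C(\Z,\I).\]
Note that $U=\prod S_i/\bigoplus S_i=\varinjlim_m\prod_{i\ge m}S_i$ is a non-zero vector space over $O/xO$.

The pair $(\Z,\I)$ is maximal with the displayed property. Indeed, $\prod S_i$ has non-zero morphisms to each $S_i$ and, through $U$, to $K/O$, so $\I$ cannot be enlarged. A further member $Z$ of $\Z$ would be an $O$-module with $\Hom(O/\Ann_O Z,K)=0$. Then $Z\cong O/x^mO$ for some $m\ge1$, and $\Ext^1(Z,Z)\ne0$.

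However, $(\Z,\I)$ is not contained in any cosilting pair. A torsion-free class that is closed under direct limits and contains $\Z$ also contains $U$, hence all $O/x^mO$, and hence $O$. But $\Hom(O,K)\ne0$.
\end{example}

\section{Closed sets and bounded t-structures}

From now on $R$ is left coherent, and $\Db=\Db(\fmod(R))$ is viewed as the subcategory of $\D(R)$ of complexes with bounded and finitely presented cohomology. We say that a t-structure $(\X,\Y)$ in $\Db$ has \textbf{width $n$} if $\D^{\ge n}\cap\Db\subseteq\Y\subseteq\D^{\ge0}$. Taking orthogonals gives $\D^{<0}\cap\Db\subseteq\X\subseteq\D^{<n}$, so such a t-structure is bounded.

\begin{theorem}\label{thm:closed}
There is a bijection from the t-structures of width $n$ in $\Db$ to the closed cosilting sets in $\Zg^{[0,n]}(\D(R))$. It sends a t-structure with heart $\mathcal H$ to $\mathcal H^{\perp_{\ne0}}\cap\Zg(\D(R))$, and its inverse is
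\[\N\mapsto({}^{\perp_{\le0}}\N\cap\Db,\ {}^{\perp_{>0}}\N\cap\Db).\]
Moreover, a subset of $\Zg^{[0,n]}(\D(R))$ that is closed in $\Zg(\D(R))$ is a cosilting set if and only if it is rigid and cogenerating.
\end{theorem}

The proof consists of three propositions. We will use the following truncation, as in \cite[Lemma~3.1]{ALS}. Represent $Y\in\Db$ by a bounded above complex of finitely generated projectives, and let $\tilde Y$ be its brutal truncation to degrees $\ge-1$. Then $\tilde Y$ is compact and $\tilde Y\to Y$ has cone in $\D^{<-1}$. So $\Hom(Y,X)\cong\Hom(\tilde Y,X)$ for $X\in\D^{\ge0}$. In particular, $\D^{\ge0}\cap\Scal^{\perp_0}$ is definable for every $\Scal\subseteq\Db$.

\begin{proposition}\label{prop:lift}
Let $(\X,\Y)$ be a t-structure of width $n$ in $\Db$ with heart $\mathcal H$. Then $\V=\X^{\perp_0}\subseteq\D(R)$ is $n$-intermediate, $\V\cap\Db=\Y$, and
\[\N_\V=\X^{\perp_0}\cap\Y^{\perp_1}\cap\Zg(\D(R))=\mathcal H^{\perp_{\ne0}}\cap\Zg(\D(R)).\]
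This set is closed.
\end{proposition}
\begin{proof}
Since $R[i]\in\X$ for $i>0$ and $\X\subseteq\D^{<n}$, we have $\D^{\ge n}\subseteq\V\subseteq\D^{\ge0}$. The class $\V$ is cosuspended and meets $\Db$ in $\Y$. Both $\V$ and $\V\cap\Y^{\perp_1}$ are definable by the preceding remark.

Let $N\in\Y^{\perp_1}$ be pure-injective, and let $g\colon V\to N[1]$ with $V\in\V$. A compact object $C$ lies in $\Db$, and every morphism $C\to V$ factors through the truncation of $C$ in $\Y$. Hence $\y g=0$, and $g=0$ by Theorem~\ref{thm:app1}. This proves the first equality and shows that $\N_\V$ is closed. For the second equality, note that $\X$ is the extension closure of the classes $\mathcal H[j]$ with $j\ge1$, and $\Y$ is that of the classes $\mathcal H[j]$ with $j\le0$.
\end{proof}

\begin{proposition}\label{prop:restrict}
Let $\sigma\in\K{[0,n]}{R}$ be a cosilting complex such that $\N_\sigma$ is closed. Then the t-structure $({}^{\perp_{\le0}}\sigma,{}^{\perp_{>0}}\sigma)$ restricts to $\Db$.
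\end{proposition}
\begin{proof}
Let $q$ be the quotient functor attached to $\Def(\N_\sigma)$ in Theorem~\ref{thm:app2}, and put $Q=q\circ\y$. This is a homological functor to a locally coherent category, and it sends compact objects to finitely presented ones. The torsion pair defining $q$ is cogenerated by $\y\N_\sigma$ because $\N_\sigma$ is closed. Since $\Prod(\N_\sigma)=\Prod(\sigma)$ by Corollary~\ref{cor:complexes}, a morphism $g$ in $\D(R)$ satisfies
\[Q(g)=0\iff\Hom(g,\sigma)=0.\]
Let $\Scal$ consist of the objects $X$ such that $Q(X[i])$ is finitely presented for all $i$ and zero for almost all $i$. By local coherence, $\Scal$ is a triangulated subcategory.

The t-structure restricts to $\Scal$. Indeed, in a truncation triangle $X'\to X\to X''\to X'[1]$ we have $Q(X'[i])=0$ for $i\ge0$ and $Q(X''[i])=0$ for $i<0$. Hence $Q(X'[i])\cong Q(X[i])$ for $i<0$, and $Q(X''[i])\cong Q(X[i])$ for $i\ge0$. It therefore suffices to prove that $\Scal=\Db$.

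Let $Y\in\Db$. Then $\Hom(Y[i],\sigma)=0$ for almost all $i$. Since $Q$ vanishes on $\D^{<0}$, the object $Q(Y)\cong Q(\tilde Y)$ is finitely presented, and the same applies to the shifts of $Y$. Thus $\Db\subseteq\Scal$.

For the converse, call $g$ a \emph{ghost} if $Q(g[i])=0$ for all $i$. Let $X\in\Scal$. For each $i$, the object $Q(X[i])$ is the sum of the images of the morphisms $Q(c[i])$, where $c\colon C\to X$ and $C$ is compact. By the definition of $\Scal$, a finite direct sum of such morphisms gives one $c$ for which all $Q(c[i])$ are epimorphisms. The morphism $X\to X_1$ to the cone of $c$ is then a ghost, and $X_1\in\Scal$. Iterating, we obtain for each $k$ a composite $g_k\colon X\to X_k$ of $k$ ghosts with $X_k\in\Scal$. Its cocone $C_k$ is compact by the octahedral axiom.

We now use the usual ghost lemma. Let $\mathcal L_k$ be the class of objects $E$ such that $\Hom(g,E)=0$ for all composites $g$ of $k$ ghosts. It is closed under shifts and summands, and an extension of objects from $\mathcal L_k$ and $\mathcal L_l$ lies in $\mathcal L_{k+l}$. So $\bigcup_k\mathcal L_k$ is thick. It contains $\Prod(\sigma)\subseteq\mathcal L_1$, and hence some $\mathcal L_k$ contains an injective cogenerator of $\Mod(R)$. For this $k$ the morphism $g_k$ is zero on cohomology, and we get exact sequences
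\[0\to\mathrm H^{i-1}(X_k)\to\mathrm H^i(C_k)\to\mathrm H^i(X)\to0.\]
As $C_k\in\Db$, every $X\in\Scal$ has bounded and finitely generated cohomology. This applies to $X_k$ as well, so $\mathrm H^i(X)$ is finitely presented. Hence $X\in\Db$.
\end{proof}

In Example~\ref{ex:val} the torsion part $\mathfrak m$ of $R$ is not finitely generated. By the proposition, the cosilting set of that torsion pair is not closed.

For closed sets, orthogonality of points passes to products. Example~\ref{ex:Z} shows that this fails for arbitrary sets.

\begin{lemma}\label{lem:closedorth}
Let $\M$ and $\N$ be closed subsets of $\Zg(\B)$ with $\Hom(\M,\N)=0$. Then $\Hom(\Prod(\M),\N)=0$.
\end{lemma}
\begin{proof}
Write $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$ and let $N\in\N$. The covariant functor $(\y N)^+$ on $\Bc$ is homological, so $\Phi=-\otimes_{\Bc}(\y N)^+$ is a test functor by Theorem~\ref{thm:app1}. We have $\Phi(-)^+\cong\Hom_\A(-,(\y N)^{++})$. Hence $(\y N)^{++}$ is injective, say $(\y N)^{++}\cong\y N'$ with $N'$ pure-injective, and $\Phi(X)^+\cong\Hom(X,N')$ for $X\in\B$.

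The monomorphism $\y N\to\y N'$ shows that $N$ is a summand of $N'$. Moreover, $\Hom(f,N')\cong\Hom(f,N)^{++}$ for $f$ in $\Bc$, so $N'\in\Def(\N)$. By Theorem~\ref{thm:app2} and closedness, $N'\in\Prod(\N)$. It follows that $\Phi$ vanishes on $\M=\Def(\M)\cap\Zg(\B)$. By Lemma~\ref{lem:zorn}(1) it vanishes on all of $\Def(\M)$. Hence $\Hom(\Prod(\M),N')=0$, and the same holds for $N$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\N\subseteq\Zg^{[0,n]}(\D(R))$ be closed in $\Zg(\D(R))$, rigid and cogenerating. Then $\N$ is a cosilting set.
\end{proposition}
\begin{proof}
Put $\sigma=\prod_{N\in\N}N\in\K{[0,n]}{R}$ and $\V={}^{\perp_{>0}}\sigma$. The class $\V$ is cosuspended and contains $\D^{\ge n}$. Lemma~\ref{lem:closedorth}, applied to $\N$ and $\N[i]$ for $i>0$, shows that $\Prod(\sigma)\subseteq\V$.

Given $X=X_0\in\V$, form triangles $X_k\to P_k\to X_{k+1}\to X_k[1]$ in which the first morphism is the canonical one to $P_k=\sigma^{\Hom(X_k,\sigma)}$. Since $\Hom(P_k,\sigma)\to\Hom(X_k,\sigma)$ is surjective, all $X_k$ lie in $\V$. With $Y_k=X_k[-k]$ we obtain triangles
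\begin{equation}\tag{$\dagger$}
Y_{k+1}\to Y_k\to P_k[-k]\to Y_{k+1}[1].
\end{equation}
The map $\mathrm H^j(Y_{k+1})\to\mathrm H^j(Y_k)$ is bijective for $j<k$. Let $L$ be the homotopy limit of the $Y_k$. The towers of cohomology modules are eventually constant, so $\mathrm H^j(L)\to\mathrm H^j(Y_k)$ is bijective for $j<k$. The cocone $F_k$ of $L\to Y_k$ thus lies in $\D^{\ge k}$.

For $i\in\mathbb Z$ and $k>n-i$ we have $\Hom(F_k,\sigma[i])=0$ and $\Hom(Y_k,\sigma[i])\cong\Hom(X_k,\sigma[i+k])=0$. So $\Hom(L,\sigma[i])=0$ for all $i$, and $L=0$ because $\N$ is cogenerating. Therefore $\mathrm H^j(X)\cong\mathrm H^j(L)=0$ for $j<0$. We have shown that $\V\subseteq\D^{\ge0}$, that is, $\V=\V_\N$.

Now take a family of objects $X^\alpha\in\V$ and form the products of their triangles $(\dagger)$. We have $\prod_\alpha Y_n^\alpha\in\D^{\ge n}\subseteq\V$ and $\prod_\alpha P_k^\alpha[-k]\in\V$. Descending induction gives $\prod_\alpha X^\alpha\in\V$. So $\N$ is admissible, and by Theorem~\ref{thm:sets} it is contained in the cosilting set $\N_\V$. If $X\in\N_\V$, then the triangle $X\to P_0\to X_1\to X[1]$ splits. Hence $X\in\Prod(\N)\cap\Zg(\D(R))=\N$.
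\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Proposition~\ref{prop:lift} and Theorem~\ref{thm:sets}, the assignment is well defined and injective. Let $\N$ be a closed cosilting set, and write $\N=\N_\sigma$ as in Corollary~\ref{cor:complexes}. By Proposition~\ref{prop:restrict}, the pair $(\X,\Y)=({}^{\perp_{\le0}}\N\cap\Db,{}^{\perp_{>0}}\N\cap\Db)$ is a t-structure in $\Db$, and it has width $n$. Its cosilting set $\X^{\perp_0}\cap\Y^{\perp_1}\cap\Zg(\D(R))$ contains $\N$, so it equals $\N$ by maximality.

Every cosilting set $\N_\sigma$ is rigid, and it is cogenerating because ${}^{\perp_{\le0}}\sigma\cap{}^{\perp_{>0}}\sigma=0$. The converse for closed sets is Proposition~\ref{prop:criterion}.
\end{proof}

\begin{corollary}\label{cor:artin}
Let $A$ be a left artinian ring, for instance a finite-dimensional algebra. The assignments of Theorem~\ref{thm:closed} give a bijection between
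\begin{enumerate}
\item[(a)] bounded t-structures in $\Db(\fmod(A))$,
\item[(b)] closed, rigid and cogenerating subsets of $\Zg(\D(A))$ that are contained in $\K{[a,b]}{A}$ for some $a\le b$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $(\X,\Y)$ be bounded. There are finitely many simple modules $S$, so there is $m\ge1$ with $S[m]\in\X$ and $S[-m]\in\Y$ for all of them. Then $\D^{\le-m}\cap\Db\subseteq\X$, and hence $\D^{\ge m}\cap\Db\subseteq\Y\subseteq\D^{\ge1-m}$. So a shift of $(\X,\Y)$ has width $2m-1$. The assignments of Theorem~\ref{thm:closed} commute with shifts and do not depend on $n$, and the result follows.
\end{proof}

\appendix
\section{The functor category}

We state here the standard results on $\A=\Mod(\Bc)$ that were used above. As before, $\B$ is a compactly generated triangulated category.

\begin{theorem}[{\cite[\S\S1--2]{Kr00}}]\label{thm:app1}
The category $\A$ is a locally coherent Grothendieck category, and $\y\colon\B\to\A$ is homological.
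\begin{enumerate}
\item An object $N\in\B$ is pure-injective if and only if $\y N$ is injective, if and only if every summation map $N^{(I)}\to N$ extends to $N^I$. In this case $\Hom(X,N)\to\Hom(\y X,\y N)$ is bijective for all $X\in\B$.
\item Every injective object of $\A$ is isomorphic to $\y N$ for a pure-injective object $N$.
\item Every homological functor $h\colon\Bc\to\Ab$ is flat, that is, $-\otimes_{\Bc}h\colon\A\to\Ab$ is exact.
\end{enumerate}
\end{theorem}

The finitely presented objects of $\A$ are the images of the morphisms $\y f$ with $f$ in $\Bc$, and $\Hom(\Img(\y f),\y X)$ is isomorphic to the image of $\Hom(f,X)$. In these terms, the correspondence between definable subcategories, Serre subcategories and closed sets reads as follows.

\begin{theorem}[\cite{Her,Kr97,Kr02}]\label{thm:app2}
Let $\V\subseteq\B$ be definable. The direct limits of objects $\Img(\y f)$ with $f\in\J_\V$ form the torsion class of a hereditary torsion pair $(\T_\V,\F_\V)$ in $\A$ with the following properties.
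\begin{enumerate}
\item The class $\F_\V$ is closed under direct limits and injective envelopes. An object $X\in\B$ lies in $\V$ if and only if $\y X\in\F_\V$.
\item We have $\F_\V=\Cogen(\y(\V\cap\Zg(\B)))$. Hence every pure-injective object of $\V$ lies in $\Prod(\V\cap\Zg(\B))$.
\item The quotient $\A/\T_\V$ is locally coherent. The quotient functor $q$ is exact and preserves colimits and finitely presented objects.
\end{enumerate}
\end{theorem}

\end{document}
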